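\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\nn}{\operatorname{nn}}
\newcommand{\nxt}{\operatorname{next}}
\newcommand{\ext}{\operatorname{exit}}
\newcommand{\up}{\operatorname{up}}
\newcommand{\first}{\operatorname{first}}
\newcommand{\rest}{\operatorname{rest}}
\newcommand{\rep}{\operatorname{rep}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\title{On the Out-Degree Needed for Competitive Local Routing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a competitive local routing algorithm that needs at most three outgoing edges per vertex, in every dimension. On any finite metric space of doubling dimension $d$ we construct a directed graph of out-degree at most $3$ on which the following rule has a routing ratio that depends only on $d$: move to the farthest out-neighbour if the destination is farther away than the second farthest out-neighbour, and to the nearest one otherwise. The rule uses no memory, routing tables or labels. In this model the smallest out-degree known before was $4$, and only in the plane. The middle edge is never followed, so it can be replaced by one stored number. This gives out-degree $2$, which is optimal. With bounded out-degree, a rule that sees only distances must have a ratio exponential in $d$. We also show that with coordinates in $\mathbb R^d$, out-degree $2d+2$ suffices for a ratio of $O(d^{4.5})$.
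\end{abstract}

\section{Introduction}

A packet that travels through a network usually cannot see the network. At each vertex it learns where the neighbours of that vertex are, and from this and the position of its destination it must choose an edge. A routing algorithm that works in this way is \emph{local}. It is \emph{memoryless} if the packet carries nothing but its destination, and \emph{table-free} if a vertex stores nothing but the set of its out-neighbours.

We consider directed graphs on a finite set $P$ of points, in which the length of an edge $(u,v)$ is the distance $|uv|$. The \emph{routing ratio} of an algorithm on a class of graphs is the least $c$ such that, in every graph of the class, a packet sent from any $s$ to any $t$ arrives along a path of length at most $c|st|$. The algorithm is \emph{competitive} if $c$ is finite. The \emph{spanning ratio} is defined in the same way with shortest paths, so it is at most the routing ratio. This paper asks how many outgoing edges a vertex needs if competitive local routing is to be possible on every point set.

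\subsection{$\Theta$-graphs}

The classical answer comes from the $\Theta_k$-graphs of Clarkson~\cite{clarkson} and Keil and Gutwin~\cite{kg}. The plane around each vertex is cut into $k$ equal cones, and the vertex gets one outgoing edge in each non-empty cone. Ruppert and Seidel~\cite{rs} showed that stepping into the cone of the destination is competitive for $k\ge7$. Their construction extends to $\mathbb R^d$, with a number of cones exponential in $d$.

Fewer cones call for other algorithms. For the directed $\Theta_6$-graph, Akitaya, Biniaz and Bose~\cite{abb} obtained a routing ratio of $14$, and Bose, De Carufel, Hill and Stuart~\cite{theta6} recently proved that the spanning ratio is $5$. For the directed $\Theta_4$-graph, Bose, De Carufel, Hill and Smid~\cite{theta4} gave a table-free algorithm with ratio $17$ using one bit of memory, and ratio $\sqrt{290}$ using none. This line of work cannot go below four edges, since $\Theta_3$-graphs have unbounded spanning ratio~\cite{molla}.

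\subsection{Local Routing}

Competitive local routing on Delaunay triangulations goes back to Bose and Morin~\cite{bm}, but these graphs have unbounded degree. Bose et al.~\cite{bfrv} route on a plane graph of degree $9$, and Ashvinkumar et al.~\cite{aglnr} on light graphs of bounded degree. Both store additional information at the vertices. So do the compact routing schemes for Euclidean and doubling metrics~\cite{am,cgmz}, where the degree also grows with the dimension.

If short paths only have to exist, the degree can be smaller. Salowe~\cite{salowe} constructed undirected spanners of degree $4$ in $\mathbb R^d$, and Das and Heffernan~\cite{dh} reached degree $3$. Plane spanners of degree $4$ are also known~\cite{kpt}. None of these comes with a local routing algorithm. To our knowledge, the out-degree $4$ of~\cite{theta4} is the smallest known for table-free competitive routing in the plane, and no bound independent of the dimension was known.

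\subsection{Our Results}

Our main result (Theorem~\ref{main}) is that out-degree $3$ suffices for memoryless, table-free, competitive routing in every metric space of bounded doubling dimension. The algorithm makes one comparison of distances per step. Only two edges of each vertex are ever followed, and the third merely records a radius. So if a vertex may store one number, out-degree $2$ suffices, and no smaller value does. The ratio is a very large constant, and the theorem does not improve any bound for the $\Theta_4$-graph itself.

The proof borrows three standard tools: nested nets~\cite{cgmz}, the selection of centres by the distance to the $K$-th nearest point~\cite{cdg}, and the idea of spreading the edges of one vertex over a small cluster~\cite{salowe,dh}. Two difficulties are particular to our setting. First, a cluster need not have edges to spare. If it consists of well-separated pairs of pairs of pairs, then out-degree $2$ leaves it only two outgoing edges, however many points it has. Second, a packet without memory cannot tell whether it is using a vertex as a switch, passing it on the way to a neighbour, or starting there.

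Section~\ref{algorithm} describes the algorithm and the graph, and Section~\ref{analysis} bounds the routing ratio. Section~\ref{lower} gives lower bounds. Section~\ref{euclid} shows that coordinates make a ratio polynomial in $d$ possible with $2d+2$ outgoing edges. Section~\ref{conclusion} lists open problems.

\section{Algorithm}\label{algorithm}

\subsection{Preliminaries}

Let $P$ be a finite metric space of \emph{doubling dimension} at most $d$. This means that every ball is covered by $2^d$ balls of half the radius. Subsets of $\mathbb R^d$ have doubling dimension $O(d)$. We use this assumption only through the \emph{packing bound}: a ball of radius $R\ge r$ contains at most $(8R/r)^d$ points with mutual distances at least $r$. Balls are closed. The letter $C$ denotes a constant that depends only on $d$ and may change between occurrences.

\subsection{Routing Model}

At a vertex $u\ne t$, the algorithm receives $u$, the destination $t$ and the unordered set $N(u)$ of out-neighbours of $u$. It returns an element of $N(u)$. This is the memoryless model of~\cite{theta4}. The algorithm is \emph{distance-based} if it uses only the distances between these points.

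\subsection{The Near/Far Algorithm}

\begin{quote}
\textbf{Near/Far}$(u,t,N(u))$. If $N(u)$ has one element, return it. Otherwise let $r$ be the distance from $u$ to its second farthest out-neighbour. Return the farthest out-neighbour if $|ut|>r$, and the nearest one otherwise.
\end{quote}

We build the graph in the following form. In a \emph{switching graph}, every vertex $u$ has a \emph{default edge} to a vertex $\nxt(u)\neq u$. It may also have a \emph{test}, which consists of a radius $r(u)$ and an \emph{exit edge} to a vertex $\ext(u)$, where
\begin{equation}\label{switch}
|u\,\nxt(u)|\le r(u)<|u\,\ext(u)|.
\end{equation}
The test \emph{fires} if $|ut|>r(u)$, and is \emph{silent} otherwise. A packet takes the exit edge if the test fires, and the default edge in all other cases. A vertex without a test is \emph{free}.

Given a switching graph on $P$, add an edge from each vertex $u$ with a test to a farthest point of $P$ within distance $r(u)$, unless $\nxt(u)$ is already such a point. The out-degree is then at most $3$. By~\eqref{switch}, Near/Far makes the same moves as the switching graph for every $t\in P$. So it suffices to construct a switching graph with bounded routing ratio.

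\subsection{The Graph on a Gap-Free Set}\label{flat}

Let $S\subseteq P$ have at least two points and diameter $D$. Write $\nn(x)$ for the distance from $x\in S$ to the nearest other point of $S$. We call $S$ \emph{gap-free} if, for all $x\in S$ and $r\ge\nn(x)$, either $S$ lies within distance $r$ of $x$, or some point of $S$ has distance in $(r,100r]$ from $x$.

\begin{proposition}\label{prop}
Every gap-free set $S$ carries a switching graph with the following properties.
\begin{enumerate}
\item[(a)] Default edges satisfy $|u\,\nxt(u)|\le C\nn(u)$, and exit edges satisfy $|u\,\ext(u)|\le C\,r(u)$.
\item[(b)] Some free vertex, called the \emph{entrance}, has a default edge to another free vertex. From any vertex, following exit edges leads to a free vertex within length $CD$.
\item[(c)] Let $s,\tau\in S$ and $t\in P$ with $|t\tau|\le\nn(\tau)/10$. A packet for $t$ that starts at $s$ reaches $\tau$ within length $C|s\tau|$.
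\end{enumerate}
\end{proposition}

We describe the graph here and prove the proposition in Section~\ref{analysis}. The points are sorted into short lists, one for each location and scale. A packet climbs until it reaches the scale of its destination. It then descends through the lists near the destination in a fixed order. The tests that steer it are placed on tight clusters of points, which lie many scales below the tests they carry.

Put $r_i=8^i$, and let $m$ be the least integer with $r_m\ge D$. Let $c=20$ and $\Lambda=4\cdot8^{4c}$. An integer $K=2^{O(d)}$ is fixed below, and $L=10^{100}K\Lambda$.

\paragraph{Cores.}
Suppose that $|S|\ge K$. Let $h(x)$ be the least radius of a ball around $x$ that contains $K$ points of $S$. Since $S$ is gap-free, $h(x)\le100^K\nn(x)$. Scan $S$ by increasing $h$, and declare $x$ a \emph{core} if it has distance at least $Lh(x)$ from all earlier cores. Two cores $y,y'$ then satisfy $|yy'|\ge L\max(h(y),h(y'))$. Every $x\in S$ has a core $y$ with $h(y)\le h(x)$ and $|xy|\le Lh(x)$. Let $b(y)$ be the least integer with $r_{b(y)}\ge h(y)$. Then
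\begin{equation}\label{tiny}
r_{b(y)}\le10^9r_i/L\quad\text{whenever another core lies within $10^8r_i$ of $y$.}
\end{equation}

If $|S|<K$, then $D\le C\nn(x)$ for all $x$. The same holds if some core $y$ has $b(y)>m-4c$, because $y$ is then the only core, so it minimizes $h$, and $D\le Ch(y)$. In both cases $|S|\le C$ by packing, and a directed cycle without tests satisfies Proposition~\ref{prop}. From now on, $|S|\ge K$ and $b(y)\le m-4c$ for all cores.

\paragraph{Hubs.}
For very small $i$, let $N_i$ be the set of all cores. In general, let $N_i$ be a maximal subset of $N_{i-1}$ with mutual distances at least $r_i$. The parent of a point of $N_{i-1}$ is a nearest point of $N_i$. The cores that descend from one point of $N_i$ form an \emph{$i$-group}. They lie within $\frac87r_i$ of that point.

An \emph{$i$-blob} is a non-empty set of cores that has diameter at most $100r_i$ and distance more than $10^4r_i$ from all other cores. Distinct $i$-blobs are disjoint, and each is a union of $i$-groups. For $i\le m$, the \emph{hubs of level $i$} are the $i$-blobs and the $i$-groups that lie in no $i$-blob. We discard the hubs $\{y\}$ with $i<b(y)$. By~\eqref{tiny}, each core $y$ lies in exactly one hub of each level from $b(y)$ to $m$, and in no other hub. Hubs of different levels count as different, even if they have the same cores.

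The hub $\{y\}$ of level $b(y)$ is a \emph{bottom hub}. The only hub of level $m$ is the \emph{root}. Order the hubs by level, breaking ties arbitrarily, and denote this order by $\prec$. For a hub $H$ of level $i$ we make the following definitions.
\begin{itemize}
\item $H$ is \emph{isolated} if no other core lies within $10^6r_i$ of $H$.
\item The \emph{candidates} of $H$ are the hubs $H'\prec H$ of level $i$ or $i-1$ with $\dist(H,H')\le2000r_i$. There are $2^{O(d)}$ of them, and only bottom hubs have none.
\item $H$ is a \emph{ladder hub} if it has an isolated candidate.
\item If $i\le m-3c$, then $\up(H)$ is a hub of level $i+c$ that contains a core of $H$. Otherwise $\up(H)$ is the root.
\item $\rho(H)=200r_i$ if $H$ is an $i$-blob, and $\rho(H)=10r_i$ otherwise.
\end{itemize}

For $x\in S$, let $i$ be least such that some core $y$ has $b(y)\le i$ and $|xy|\le r_i$. Fix such a $y$ as the \emph{home core} of $x$. The hub of level $i$ that contains $y$ is the \emph{home} of $x$. The \emph{list} of a hub is the set of points whose home it is. A ladder hub with an empty list is \emph{idle}.

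\begin{lemma}\label{hubs}
Let $H$ be a hub of level $i$.
\begin{enumerate}
\item[(a)] The list of $H$ has at most $C$ points, and each of them satisfies $\nn(x)\le r_i\le C\nn(x)$. If $H=\{y\}$ is a bottom hub, its list consists of all points of $S$ within $r_i$ of $y$, so it has at least $K$ points. Otherwise every point of the list has distance more than $r_{i-1}$ from all cores.
\item[(b)] If $H$ is not isolated, some core has distance between $4\rho(H)$ and $10^6r_i$ from $H$.
\item[(c)] If $H$ is a ladder hub, it has exactly one candidate. This candidate has level $i-1$ and the same cores as $H$.
\item[(d)] Passing repeatedly from an idle hub to its candidate leads to a hub that is not idle in at most five steps.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The choice of the cores gives $r_i\le8Lh(x)\le C\nn(x)$, and packing bounds the size of the list. Also $\nn(x)\le r_i$, since the ball of radius $r_i$ around the home core contains $x$ and, if $x$ is that core, at least $K$ points. A point within $r_{b(y)}$ of $y$ is far from all other cores, so its home is the bottom hub $\{y\}$. Now let $x$ be in another list, and suppose that $|xy|\le r_{i-1}$ for a core $y$. Then $b(y)\ge i$ by the minimality of $i$. So $x$ lies in the bottom list of $y$, a contradiction.

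(b) This is immediate for a blob. Otherwise $H$ is the $i$-group of some $y\in N_i$, and the cores within $50r_i$ of $y$ do not form an $i$-blob. So some core has distance in $(50r_i,10050r_i]$ from $y$.

(c) An isolated candidate $H'$ cannot have level $i$. So it has level $i-1$, and no other core lies within $10^5r_i$ of it. Hence $H'$ is also an $i$-blob, it has the same cores as $H$, and there is no other candidate.

(d) Suppose that the hubs with the cores of $H$ are idle at all levels $i-5,\dots,i$. By (c), these cores form a hub at level $i-6$ as well. Let $y\in H$ and $r=200r_{i-6}$. Then $\nn(y)\le r$ and $2r<r_{m-1}<D$. So some $x\in S$ satisfies $r<|xy|\le100r\le r_{i-1}$. The home of $x$ has level at most $i-1$. Its home core lies in $H$, because the candidate of $H$ is isolated. Since $\diam H\le100r_{i-6}$, the home has level more than $i-6$. So one of the six lists is not empty.
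\end{proof}

\paragraph{Hosts.}
Call the $i$-group of $y\in N_i$ \emph{active} if a core outside it lies within $10^7r_i$ of $y$.

\begin{lemma}\label{hosts}
A set of cores is an active $i$-group only for $i$ in a range of ten consecutive levels. Each set that occurs as a group can be given a \emph{host} among its cores so that every core is the host of at most two sets.
\end{lemma}

\begin{proof}
A set is a group for an interval of levels. Suppose that it is the active $i$-group of $y$, with witness $z$, and that it is still a group at level $i+10$. Then $y\in N_{i+10}$. The ancestor of $z$ in $N_{i+9}$ lies within $10^7r_i+\frac87r_{i+9}<r_{i+10}/2$ of $y$. Its parent is therefore $y$, so $z$ belongs to the group, a contradiction.

The distinct groups form a rooted tree whose leaves are the single cores and whose inner nodes have at least two children. Let each leaf be its own host. Give each inner node the leftmost leaf below its second child. Different inner nodes get different leaves.
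\end{proof}

If a hub of level $i$ is not isolated, its $i$-groups are active. We take the host of one of them as the host of the hub.

\paragraph{Default edges.}
Let $H$ be a hub that is not a ladder hub. For each candidate $H'$ of $H$, reserve three consecutive points in the bottom list of the host of $H'$. We call them the \emph{gate} from $H$ to $H'$, and give the gate the level of $H'$. The gates from $H$ are arranged in decreasing order of $H'$. An edge to a gate is an edge to its first point. Apart from the reservations, the lists are ordered arbitrarily.

Let $\first(H)$ be the first point of the list of $H$, or $\rest(H)$ if the list is empty. Here
\[
\rest(H)=\begin{cases}
\first(H') & \text{if $H$ is a ladder hub with candidate $H'$,}\\
\first(\up(H)) & \text{if $H$ is a bottom hub,}\\
\text{the first gate from $H$} & \text{otherwise.}
\end{cases}
\]
Bottom lists are not empty, so these points are well defined. By Lemma~\ref{hubs}(d), if $H$ has level $i$, then $\first(H)$ starts a list of level at least $i-5$, or is a gate of level at least $i-6$. The default edges run along each list, and from the last point of the list of $H$ to $\rest(H)$.

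\paragraph{Tests.}
Each of the following tests has a radius and a \emph{target}.
\begin{enumerate}
\item[(T1)] Let $H$ be a ladder hub of level $i\le m-c$ with a non-empty list. The first point of the list has radius $200r_i$ and target $\first(\up(H))$.
\item[(T2)] The second point of the gate from $H$ to $H'$ has radius $\rho(H')$. Its target is the next gate from $H$, or $\first(\up(H))$ if this gate is the last.
\item[(T3)] The third point of that gate has target $\first(H')$. Its radius is a \emph{guard}, a number defined below that is at most $r_j/\Lambda$, where $j$ is the level of the gate.
\end{enumerate}

By~\eqref{switch}, an exit edge must leave the ball of its test. Let $r$ be the radius of a test, where for (T3) we take $r=r_j/\Lambda$. Measure distances to and from a gate at its host; by~\eqref{tiny} the error is negligible. If the target is farther away than $2r$, the exit edge goes to the target. Otherwise we insert a detour, using a hub $H''$ that is not isolated.

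For (T2), take $H''=H'$. For (T1) and (T3), the target must be a gate. Indeed, a list that it might start has level at least $i+14$ or $j-5$, respectively, and is not a bottom list, so it is too far from all cores by Lemma~\ref{hubs}(a). Let $H''$ be the hub to which this gate leads. In each case $r\le\rho(H'')$, and both the test and its target lie within $2\rho(H'')$ of $H''$.

Let $j''$ be the level of $H''$, and let $z$ be the core given by Lemma~\ref{hubs}(b). The $j''$-group of $z$ is active. Reserve two consecutive points in the bottom list of its host. We call them a \emph{relay} of level $j''$. The relay has distance at least $1.5\rho(H'')$ from both the test and the target. The exit edge of the test goes to the first point of the relay. The second point of the relay has a test whose radius is a guard, and its exit edge goes to the target.

Every gate and relay is determined by hubs within $O(1)$ levels of its own level $j$ and within distance $O(r_j)$ of it. The constants here do not depend on $K$ or $L$. By Lemma~\ref{hosts} and packing, a core therefore hosts $2^{O(d)}$ gates and relays. Choose $K$ so that they fit into the first $K-2$ points of a bottom list.

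\paragraph{Guards.}
A core $y$ is the host of at most two sets. In its bottom list, place first the gates and relays of the set whose lowest active level is lower, and then those of the other set. Suppose that the $p$-th point needs a guard, and let $j_0$ be the lowest active level of its set. The guard is
\[
\frac{r_{j_0}}{2\Lambda}+2p\,r_{b(y)}.
\]
The following facts follow from~\eqref{tiny}, Lemma~\ref{hosts} and the choice of $L$.
\begin{enumerate}
\item[(G1)] A guard of level $j$ lies between $r_j/C$ and $r_j/\Lambda$.
\item[(G2)] Every test in the bottom list of $y$ has radius at least $10^{50}r_{b(y)}$.
\item[(G3)] If a test with a guard is silent, so are all later tests in the same list. Indeed, their radii are larger by at least $2r_{b(y)}$, which bounds the diameter of the list.
\end{enumerate}
All tests satisfy~\eqref{switch}. Exit edges leave their balls by construction. In a bottom list the default edges stay inside by (G2). For (T1), the default edge ends within $r_i$ of a core of $H$, so its length is at most $102r_i$.

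\subsection{The Graph on an Arbitrary Set}

A non-empty set $X\subseteq P$ is an \emph{island} if $\dist(X,P\setminus X)\ge10\diam X$. Single points and $P$ are islands. If two islands met and neither contained the other, each would have at least ten times the diameter of the other. So the islands form a tree under inclusion. The \emph{children} of an island $X$ with $|X|\ge2$ are the maximal islands properly contained in $X$. They partition $X$, and each has diameter at most $\diam X/10$.

\begin{lemma}\label{gapfree}
A set $S$ that consists of one point from each child of $X$ is gap-free.
\end{lemma}

\begin{proof}
Suppose that $x$ and $r$ violate the definition. Let $U$ be the union of the children whose points of $S$ lie within $r$ of $x$. There are at least two such children, and $U\ne X$. Each of them has diameter at most $r/5$, so $U$ lies within $1.2r$ of $x$. Any other child has its point of $S$ at some distance $\ell>100r$ from $x$, and has diameter at most $\ell/10$. Its distance from $U$ is at least $0.9\ell-1.2r>10\diam U$. Points outside $X$ have distance at least $10\diam X$ from $U$. So $U$ is an island, which contradicts the maximality of the children.
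\end{proof}

We choose a \emph{representative} of every island, from the bottom up. A single point represents itself. For a larger island $X$, let $S_X$ consist of the representatives of its children. Let $G_X$ be the graph of Proposition~\ref{prop} on $S_X$, and let $\rep(X)$ be its entrance.

For an island $Z\ne P$ with parent $X$, let $o(Z)$ be the head of the default edge of $\rep(Z)$ in $G_X$. If $|Z|\ge2$, give every free vertex of $G_Z$ other than the entrance a new test with radius $\diam Z$ and an exit edge to $o(Z)$. We call these tests the \emph{doors} of $Z$. They fire exactly when $t\notin Z$.

The switching graph $G$ on $P$ is now defined as follows. The default edge of a point $v$ goes to $o(\{v\})$. The point $v$ belongs to $S_X$ for a chain of nested islands $X$. In all of them except the largest it is the entrance, and so has no test. In $G$ it gets the test or door that it has in the largest one, if any.

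Let $X$ be that largest island and let $Z\ni v$ be its child. The radius of the test is at least the distance from $v$ to another point of $S_X$, and hence at least $\diam Z$. If $Z\ne\{v\}$, the default edge of $v$ stays in $Z$. So~\eqref{switch} holds in $G$. Moreover,
\begin{equation}\label{silent}
\text{for every island $Z$, the test of $\rep(Z)$ is silent whenever $t\in Z$.}
\end{equation}

\section{Analysis}\label{analysis}

\subsection{Gap-Free Sets}

In this subsection we prove Proposition~\ref{prop}. A default edge from a list of level $i$ has length at most $Cr_i$. An exit edge joins points associated with hubs whose levels differ by $O(1)$. So (a) follows from Lemma~\ref{hubs}(a) and (G1).

For (b), take as the entrance the second last point of a bottom list. An exit edge ends at the first point of a gate or relay, which is free, or at the start of a list that is not a bottom list. The latter point is free or has a test (T1). Successive tests (T1) have increasing levels, so their exit edges have total length at most $CD$.

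For (c), fix $t$ and $\tau$. Let $y_\tau$ be the home core of $\tau$ and let $\eta$ be the level of its home. By Lemma~\ref{hubs}(a),
\begin{equation}\label{thome}
|t\tau|\le r_\eta/10\qquad\text{and}\qquad|ty_\tau|\le1.1r_\eta.
\end{equation}

The packet \emph{enters} a hub $H$ when it is sent to $\first(H)$. This can happen from the ladder hub above $H$, through a gate, or by an \emph{up-move}, which is a move from a hub $H_0$ to $H=\up(H_0)$. An idle hub is entered and left at once. The packet \emph{stalls} if it is sent to a gate or relay, reaches its guard, and finds that test silent.

As long as it does not stall, a packet that enters $H$ behaves as follows. If a test (T1) is present and fires, it makes an up-move. Otherwise it walks along the list. From a ladder hub it then enters the only candidate. From any other hub it visits the gates in order and enters the first candidate whose test (T2) is silent. If there is none, it makes an up-move. All this costs at most $Cr_i$ at a hub of level $i$. The one possible exception is that a test fires during the walk along a bottom list. We exclude this in the next two lemmas.

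A hub $H$ of level $i$ is \emph{near} if $\dist(t,H)\le1000r_i$. It is \emph{valid} if it is near and the home of $\tau$ is $\preceq H$. The root is valid. If the test (T1) of $H$, or the test (T2) of a gate to $H$, is silent, then $H$ is near. By packing, each level has at most $C$ near hubs.

\begin{lemma}\label{valid}
If the packet enters a valid hub of level $i$, then it reaches $\tau$ or stalls within length $Cr_i$. Until then it makes no up-move.
\end{lemma}

\begin{proof}
We show that at a valid hub $H$ of level $i$ the packet reaches $\tau$, stalls, or enters a valid candidate. The hubs entered then decrease in the order $\prec$ and are all near, so the lengths sum to at most $Cr_i$.

If $H$ is a bottom hub or a ladder hub, no other core lies within $10^5r_i$ of it. By~\eqref{thome} it then contains $y_\tau$, and $t$ lies within $1.1r_i$ of $y_\tau$. So a test (T1) is silent, and by (G2) so are the tests in a bottom list. Hence the packet walks along the whole list of $H$, whatever kind of hub $H$ is. If $H$ is the home of $\tau$, it reaches $\tau$.

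Otherwise let $H^*$ be the home of $\tau$ if $\eta=i$, and the hub of level $i-1$ that contains $y_\tau$ if $\eta<i$. By~\eqref{thome}, $H^*$ is a valid candidate of $H$. If $H$ is a ladder hub, the packet enters $H^*$. If not, the test (T2) of the gate to $H^*$ is silent, by~\eqref{thome} and the choice of $\rho(H^*)$. So the first silent gate leads to a hub that is $\succeq H^*$ and near. That hub is valid.
\end{proof}

\begin{lemma}\label{step}
Suppose that the packet enters a hub $H$ of level $i$ through a gate or by an up-move. Within length $Cr_i$ it reaches $\tau$, stalls, or makes an up-move to a hub $H^+$ of level at most $i+3c$. In the last case, either $H^+$ is valid, or $H$ is not near, $H^+$ contains a core of $H$, and the level of $H^+$ lies in $(i,i+c]$.
\end{lemma}

\begin{proof}
Until the next up-move, the hubs entered decrease in the order $\prec$. Consider a maximal run of consecutive hubs among them that are not near. A hub entered through a silent test (T2) is near. So inside the run the packet moves only from ladder hubs to their candidates, and the set of cores does not change. For the same reason, the run starts at $H$ or directly below a near ladder hub. Every test (T1) that it meets fires. By Lemma~\ref{hubs}(d), a run that starts at level $j$ therefore ends at level at least $\min(j,m-c)-5$. In particular it has $O(1)$ hubs, and the length bound follows.

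Next we check the walk along a bottom list, say that of $y$. We have $b(y)\le m-4c$. A hub entered through a gate is not isolated, and a hub entered by an up-move lies at least $c$ levels above the bottom hub of one of its cores. So a run that starts at $H$ cannot reach the bottom hub. Hence the hub $\{y\}$ is near at some level at most $b(y)+6$. By (G2), all tests in the list are silent.

Now consider the up-move. If it starts above level $m-3c$, then $H^+$ is the root, which is valid. Assume that it does not. If no hub entered was near, the up-move starts at level at least $i-5$, from a hub with the same cores as $H$. This is the second alternative of the lemma.

Otherwise let $H_1$ be the last near hub entered, and let $i_1$ be its level. The up-move starts at level at least $i_1-6$, from a hub with the same cores as $H_1$. So $H^+$ contains a core of $H_1$ and has level at least $i_1+14$. In particular it is near. It remains to show that $\eta\le i_1+5$. Suppose that $\eta>i_1$. By the definition of the home, $\tau$ has distance more than $r_\eta/8$ from every core of $H_1$. With~\eqref{thome} this gives $r_\eta/8<1000r_{i_1}+r_\eta/10$. So $r_\eta<40000r_{i_1}$, and $\eta\le i_1+5$. Thus $H^+$ is valid.
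\end{proof}

\begin{lemma}\label{climb}
Suppose that the packet enters a hub $H$ of level $i$ through a gate or by an up-move. Let $\mu=\max(r_i,\dist(t,H))$. Within length $C\mu$ the packet reaches $\tau$, or stalls at a guard of size at most $\mu/4$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{step} repeatedly. As long as its second alternative occurs, the level increases by at most $c$ each time, and each new hub shares a core with the previous one. Hubs of level $j$ have diameter at most $100r_j$. So a hub of level $j$ that is reached in this way has distance at most $\mu+15r_j$ from $t$. It is near once $r_j\ge\mu$, and the next up-move then leads to a valid hub. From there Lemma~\ref{valid} applies.

Every level $j$ that occurs satisfies $r_j\le8^{4c}\mu$. The lengths form a geometric series with sum at most $C\mu$. By (G1), any guard at which the packet stalls is at most $8^{4c}\mu/\Lambda=\mu/4$.
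\end{proof}

\begin{lemma}\label{stall}
After stalling at a guard of size $g$, the packet reaches $\tau$ within length $Cg$.
\end{lemma}

\begin{proof}
Let the guard lie in the bottom list of $y$. By (G3), the packet reaches $\tau$ or walks to the end of the list. It then makes an up-move to a hub of level $b(y)+c$ that contains $y$. By (G2), $r_{b(y)+c}\le g$ and $|ty|\le2g$. Lemma~\ref{climb} applies with $\mu\le2g$. So within length $Cg$ the packet reaches $\tau$, or stalls at a guard of size at most $g/2$. There are finitely many guards, and the lengths again form a geometric series.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}(c)]
Let $\delta=|s\tau|>0$. Then $|st|\le1.1\delta$. By Lemma~\ref{hubs}(a), the list of $s$ has a level $i$ with $r_i\le C\delta$. The packet walks along the rest of this list, and possibly down a chain of ladder hubs and along a bottom list. Within length $C\delta$, it reaches $\tau$, or one of three things happens: it makes an up-move, it is sent to a gate, or a test in a bottom list fires.

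In the last case the radius of the test is less than the current distance to $t$, which is at most $C\delta$. By (G1), the test belongs to a gate or relay of a level $j$ with $r_j\le C\delta$.

In every case the packet now visits at most the remaining gates from one hub, together with their relays. So within a further length $C\delta$ it stalls at a guard of size at most $C\delta$, or it enters a hub through a gate or by an up-move with $\mu\le C\delta$. Lemmas~\ref{climb} and~\ref{stall} complete the proof.
\end{proof}

\subsection{Arbitrary Sets}

We now follow a packet for $t$ in the graph $G$.

\begin{lemma}\label{cross}
Let $Z$ be an island with $t\notin Z$. Suppose that the packet is at $\rep(Z)$ and that no test fires there. Then it travels at most $2\diam Z$ inside $Z$, and moves to $o(Z)$.
\end{lemma}

\begin{proof}
This is clear if $Z$ is a single point. Otherwise let $Z_0$ be the child that contains $\rep(Z)$. By induction the packet travels at most $2\diam Z_0$ and moves to $o(Z_0)$. By Proposition~\ref{prop}(b), this vertex carries a door of $Z$, which fires. The length inside $Z$ is at most $2\diam Z_0+\diam Z\le2\diam Z$.
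\end{proof}

It follows that $G$ simulates $G_X$. Suppose that the packet is at $\rep(Z)$ for a child $Z$ of $X$, and that $t\notin Z$. If a test fires, the packet takes its exit edge. Otherwise it reaches the head of the default edge of $G_X$. That edge has length at least $10\diam Z$, so the simulation lengthens it by a factor of at most $1.3$.

\begin{lemma}\label{escape}
Let $Z$ be an island with $t\notin Z$. From any point of $Z$, the packet travels at most $C\diam Z$ inside $Z$. It then moves to $o(Z)$, or takes the exit edge of $\rep(Z)$.
\end{lemma}

\begin{proof}
We use induction, the case of a single point being clear. The packet first leaves its child of $Z$. In doing so it leaves $Z$ in one of the two stated ways, or arrives at a vertex of $S_Z$. Every test of $G_Z$ has radius less than $\diam Z$ by~\eqref{switch}, so it fires. By Proposition~\ref{prop}(b), the packet reaches a door or $\rep(Z)$ within length $C\diam Z$. At $\rep(Z)$ it takes the exit edge, or Lemma~\ref{cross} applies. Diameters shrink by a factor of $10$ from an island to its children, so the lengths sum to at most $C\diam Z$.
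\end{proof}

\begin{theorem}\label{main}
For every $d$ there is a constant $c(d)\le2^{2^{O(d)}}$ with the following property. Every finite metric space of doubling dimension at most $d$ is the vertex set of a directed graph of out-degree at most $3$ on which Near/Far has routing ratio at most $c(d)$. The edges that are ever followed form a graph of out-degree at most $2$. On this subgraph the same routes are found, without memory, if each vertex stores one radius.
\end{theorem}

\begin{proof}
We bound the routing ratio of $G$ by induction on $|st|$. Let $X$ be the smallest island that contains $s$ and $t$. Let $Z_s$ and $Z_t$ be the children that contain them. Both have diameter at most $|st|/10$. Put $u=\rep(Z_s)$ and $\tau=\rep(Z_t)$.

By Lemma~\ref{escape}, the packet leaves $Z_s$ within length $C|st|$. Since $t\in X$, the doors of $X$ are silent, and so is the test of $\rep(X)$ by~\eqref{silent}. So the packet arrives at the head of an edge of $G_X$ that starts at $u$. If this is the default edge, its length is at most $C|u\tau|$ by Proposition~\ref{prop}(a). If it is the exit edge, the test has fired, and its length is at most $C\,r(u)\le C|ut|$. In both cases the packet is now at a vertex of $S_X$ within distance $C|st|$ of $\tau$.

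We have $|t\tau|\le\diam Z_t\le\nn(\tau)/10$, where $\nn$ refers to $S_X$. By Proposition~\ref{prop}(c) and the simulation, the packet reaches $\tau$ after a total length of at most $C_0|st|$, for some $C_0$ that depends only on $d$. Since $|\tau t|\le|st|/10$, induction bounds the whole route by $C_0|st|+c(d)|st|/10$. This is at most $c(d)|st|$ for $c(d)=2C_0$.

All constants in the proof are at most $(100^KL)^{O(d)}$, and $K=2^{O(d)}$.
\end{proof}

\section{Lower bound}\label{lower}

The next theorem shows that two edges are necessary, and that the ratio has to grow with the dimension.

\begin{theorem}\label{lb}
\begin{enumerate}
\item[(a)] Graphs of out-degree $1$ have unbounded spanning ratio, even on three points in the plane.
\item[(b)] There is a metric space of doubling dimension $d$ on which every deterministic distance-based algorithm, on every graph of out-degree at most $\Delta$, has routing ratio at least $(2^d-1)/\Delta$.
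\item[(c)] There is a set in $\mathbb R^d$ on which every graph of out-degree at most $\Delta\ge2$ has spanning ratio at least $(d/\log_2\Delta-1)/4$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Take two points at distance $\varepsilon$ and a third at distance $1$ from both. A strongly connected graph of out-degree $1$ is a directed triangle. In one of the two directions, the path between the close points has length $2$.

(b) Take $2^d$ points with all distances equal to $1$, and fix $s$. Until $t$ is an out-neighbour of the current vertex, the distances seen by the algorithm do not depend on $t$. So the packet follows one fixed walk. Each vertex of the walk reveals at most $\Delta$ points. Let $t$ be a point that is revealed last, or never.

(c) A maximal subset of the unit ball with mutual distances at least $1/2$ has at least $2^d$ points, by volume. Fewer than $\Delta^{k+1}$ points can be reached from a given one in $k$ steps. So some pair needs at least $d/\log_2\Delta-1$ edges. Each edge has length at least $1/2$, and the pair has distance at most $2$.
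\end{proof}

\section{Removing the Exponential Dependence on the Dimension}\label{euclid}

Theorem~\ref{lb}(b) does not apply to algorithms that read coordinates. In this section we use them to make both the out-degree and the ratio polynomial in $d$. The shifted grids are those of Chan~\cite{chan}. Chan, Har-Peled and Jones~\cite{chj} build spanners from the orders that such grids induce by joining consecutive points. We use different edges, so that a packet can skip whole boxes.

\begin{theorem}
Every finite set $P\subset\mathbb R^d$ is the vertex set of a directed graph of out-degree at most $2d+2$ on which a fixed memoryless, table-free algorithm has routing ratio $O(d^{4.5})$.
\end{theorem}

\begin{proof}
Let $q\in\{d+2,d+3\}$ be odd. For $\ell\in\mathbb Z$, let $a_\ell$ be an integer with $a_\ell\equiv2^{-\ell}\pmod q$. For $j=1,\dots,d+1$, the \emph{$(\ell,j)$-cubes} are the half-open cubes obtained by cutting every coordinate at the values $2^\ell(\mathbb Z+ja_\ell/q)$. For fixed $j$ these grids are nested, since $2a_{\ell+1}\equiv a_\ell$. Their cuts have distance at least $2^\ell/q$ from the origin, so $P$ lies in one cube when $\ell$ is large.

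If $q|ut|<2^\ell$, then each coordinate separates $u$ from $t$ for at most one $j$. Hence $u$ and $t$ share an $(\ell,j)$-cube for some $j$ and some $\ell$ with $2^\ell\le2q|ut|$.

Fix $j$. Split each cube into its $2^d$ subcubes by halving one coordinate at a time. This gives a binary tree of \emph{boxes}. Its left-to-right order is a total order $<_j$ on $\mathbb R^d$ that does not depend on $P$. For $u\in P$, let $Q$ be the smallest box that contains $u$ and a later point of $P$. If $Q$ exists, the \emph{forward edge} of $u$ goes to the last point of $P\cap Q$. The \emph{backward edge} is defined symmetrically. The graph consists of these edges for all $j$.

The forward edge can be recognized in the unordered set $N(u)$. Among the out-neighbours later than $u$, keep those whose smallest common box with $u$ is smallest, and take the last of them. The backward edge is recognized in the same way.

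At $u$, the algorithm finds the lexicographically least pair $(\ell,j)$ such that $u$ and $t$ share an $(\ell,j)$-cube. It takes the forward edge for $j$ if $u<_jt$, and the backward edge otherwise.

Let $B$ be the smallest box for $j$ that contains $u$ and $t$, and suppose that $u<_jt$. Then $Q\subseteq B$, so the packet stays in $B$. Hence the pair $(\ell,j)$ never increases. While it is unchanged, each step ends at the last point of the box $Q$, so the next box $Q$ is strictly larger. This continues until $Q=B$. The packet then moves to the half of $B$ that contains $t$, and $B$ shrinks.

A nested chain has $d$ boxes for each side length. So the steps made for one box $B$ have total length at most $d\sum_{k\le\ell}\sqrt d\,2^k=2d^{1.5}2^\ell$. There are at most $d$ boxes $B$ for each pair $(\ell,j)$, and $d+1$ pairs for each $\ell$. The initial value of $2^\ell$ is at most $2q|st|$. Since $P$ is finite, only finitely many pairs occur. The packet therefore reaches $t$ within length $8q(d+1)d^{2.5}|st|$.
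\end{proof}

\section{Conclusion}\label{conclusion}

Three outgoing edges per vertex suffice for memoryless, table-free, competitive routing in every doubling metric. Two suffice with one stored number, and one never does. We do not know whether two edges suffice when nothing else is stored, even in the plane. For distance-based rules with bounded out-degree, the best ratio lies between $2^{\Omega(d)}$ and $2^{2^{O(d)}}$. The upper bound comes from the estimate $h(x)\le100^K\nn(x)$, and we expect that it can be improved. It is also open whether constant out-degree and a ratio polynomial in $d$ can be achieved together in $\mathbb R^d$, and whether three edges in the plane allow a ratio comparable to that of the $\Theta_4$-graph.

\end{document}
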